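\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\pos}{pos}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\step}[1]{\vspace*{2mm}\noindent\textsc{Step #1.}}

\begin{document}

\title[An exact fold-and-cut theorem]{An exact fold-and-cut theorem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fold-and-cut problem, piecewise isometry, polyhedral complex, polyhedral cone, Voronoi cell}

\subjclass[2020]{Primary: 52B70; secondary: 52C45, 51M20, 57Q05}


\begin{abstract}
Let $Q\subset\R^d$ be a polytope and let $K_0\subset\dots\subset K_{d-1}$ be compact polyhedra in $Q$ with $\dim K_j\le j$. We construct a continuous piecewise isometry $f\colon Q\to\R^d$, with finitely many pieces, such that
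$$
f^{-1}\big(\R^j\times\{0\}\big)=K_j,\qquad j=0,\dots,d-1.
$$
Thus any polyhedral hypersurface, and nothing else, can be folded onto a hyperplane. The classical fold-and-cut theorem treats $K_1$ for $d=2$. Our result also holds when $Q$ is replaced by an abstract Euclidean complex. Foldings are regarded as maps; we do not construct a non-crossing order of their layers.
\end{abstract}
\maketitle

\section{Introduction and statement of the result}

\subsection{Complexes and foldings}
A \emph{Euclidean complex} is a finite simplicial complex $X$ in which every simplex carries the metric of a nondegenerate Euclidean simplex, and these metrics agree on common faces. Triangulated polytopes are the basic examples, but $X$ need not be a manifold or lie in a Euclidean space.

A \emph{polyhedron} in $X$ is a finite, possibly empty, union of convex polytopes, each contained in a simplex of $X$. Any finitely many polyhedra become subcomplexes after a suitable subdivision; see \cite[Chapter~2]{RS}. A continuous map $f\colon X\to\R^d$ is a \emph{folding} if $X$ is covered by finitely many such convex polytopes on each of which $f$ preserves distances.

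We also need the homogeneous versions of these notions. Start with a finite abstract simplicial complex. Equip the vector space freely generated by the vertices of each simplex with a scalar product, compatibly with passing to faces. The nonnegative combinations of the vertices of a simplex form a simplicial cone, and the union $C$ of these cones is a \emph{conical complex}. Its dimension is the largest number of generators of one of its cones. Subcomplexes of $C$ always contain the apex $0$. A continuous map $C\to\R^d$ is a \emph{conical folding} if $C$ is covered by finitely many polyhedral cones, each contained in a cone of $C$, on each of which the map is the restriction of a linear isometric embedding.

\subsection{Statement of the result}
Identify $\R^j$ with the span of the first $j$ coordinate vectors of $\R^d$. If $f$ is a folding, then the sets $f^{-1}(\R^j)$ form an increasing sequence of polyhedra, and $\dim f^{-1}(\R^j)\le j$. We show that there is no other restriction.

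\begin{theorem}\label{theo:main}
Let $d\ge1$ and let $X$ be a Euclidean complex of dimension at most $d$. Let $K_0\subset\dots\subset K_{d-1}$ be polyhedra in $X$ with $\dim K_j\le j$. Then there is a folding $f=(f_1,\dots,f_d)\colon X\to\R^d$ such that
\begin{equation}\label{eq:main}
f_{j+1}\ge0\quad\text{and}\quad f_{j+1}^{-1}(0)=K_j,\qquad j=0,\dots,d-1.
\end{equation}
In particular, $f^{-1}(\R^j)=K_j$ for $j=0,\dots,d-1$.
\end{theorem}

For instance, let $K_j$ be the $j$-skeleton of a polyhedral complex drawn in a box. One folding then sends the vertices to a point, the edges into a line, and so on, and no other point of the box lands on these flats. The next statement describes the usual way of cutting out a shape.

\begin{corollary}\label{cor:cut}
Let $Q\subset\R^d$ be a polytope and let $P\subset\inter Q$ be a finite union of $d$-dimensional polytopes. There is a folding $f\colon Q\to\R^d$ such that $f_d<0$ on $\inter P$, $f_d=0$ on $\partial P$, and $f_d>0$ on $Q\setminus P$.
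\end{corollary}

To see this, apply Theorem~\ref{theo:main} with $K_{d-1}=\partial P$ and $K_j=\varnothing$ for $j<d-1$, and change the sign of $f_d$ on $P$.

\subsection{Comments}
In the plane, the fold-and-cut theorem says that a sheet of paper can be folded so that the edges of a given straight-line drawing, and nothing else, lie on one line. Demaine, Demaine and Lubiw \cite{DDL} approached it through the straight skeleton, and Bern, Demaine, Eppstein and Hayes \cite{BDEH} through disk packings; see also \cite[Chapter~17]{DO}. The extension to higher dimensions is among the open problems discussed by Demaine and O'Rourke \cite[Chapter~26]{DO}. For the related problem of flattening convex polyhedra, see Abel et al.\ \cite{Abel}.

Theorem~\ref{theo:main} settles the metric part of the fold-and-cut problem in every dimension. It imposes no condition on the topology of the cut or on its angles, and it controls all skeleta at once. Its main point is that the preimages in \eqref{eq:main} are exactly the prescribed sets.

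The theorem does not settle the problem in the full origami sense. There one also asks that the layers can be stacked in $\R^{d+1}$ without crossing, as the planar theorem provides. We prove no such statement. With more room, crossings are easily avoided. For a folding $f$ of a polytope $Q\subset\R^d$, the maps
$$
x\mapsto(x\cos t,\ f(x)\sin t)\in\R^{2d},\qquad 0\le t\le\pi/2,
$$
are isometric on each piece of $f$, are injective for $t<\pi/2$, and lead from the flat sheet to the folded one.

The existence of a folding $X\to\R^d$, without conditions on preimages, goes back to Zalgaller \cite{Zal} in low dimensions and to Krat \cite{Krat} and Akopyan \cite{Ako} in general; see Petrunin and Yashinski \cite{PY} for an exposition. From this work we take the idea of viewing Voronoi cells as cones and folding them in agreement along their walls. Keeping the sites out of protective neighbourhoods of lower-dimensional faces is a device from conforming Delaunay triangulation \cite{MMG,CCY}. Two things are needed beyond these ideas. The sites must conform \emph{strictly} to faces of all dimensions (Lemma~\ref{lem:sites}), which ensures that the only unwanted zeros are at the sites. These zeros must then be removed at each stage of the induction, which we do by reflections inside single cells. The proof below uses none of the cited theorems on foldings or Delaunay triangulations.

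\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the scalar product and the norm. Distances are always measured inside one simplex or cone containing the points in question. The symbols $\relint$ and $\pos$ denote the relative interior and the positive hull. The \emph{carrier} of a point is the smallest face containing it.

\section{Proof of Theorem~\ref{theo:main}}

\noindent\textsc{Step 0.}
Consider the following homogeneous statement.

\medskip
\noindent
$(\mathrm C_d)$\ \emph{Let $C$ be a conical complex of dimension at most $d$, and let $\{0\}=K_0\subset\dots\subset K_{d-1}$ be subcomplexes with $\dim K_j\le j$. Then there is a conical folding $f\colon C\to\R^d$ satisfying \eqref{eq:main}.}
\medskip

Statement $(\mathrm C_1)$ holds with $f(x)=|x|$. Hence the theorem follows from two claims.

\begin{claim}[From cones to complexes]\label{claim:1}
Statement $(\mathrm C_d)$ implies Theorem~\ref{theo:main} in dimension $d$.
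\end{claim}

\begin{claim}[Raising the dimension]\label{claim:2}
For $d\ge2$, statement $(\mathrm C_{d-1})$ implies $(\mathrm C_d)$.
\end{claim}

Steps 1--5 serve both claims, so we treat two cases together.

\vspace*{2mm}
\noindent\textit{Case E.}
Here $X$ is a Euclidean complex, subdivided so that all $K_j$ are subcomplexes. Its faces are its simplices, and $E_\sigma$ is the affine hull of the face $\sigma$.

\vspace*{2mm}
\noindent\textit{Case C.}
Here $X$ is the set of unit vectors of a conical complex $C\ne\{0\}$. A face $\sigma$ is the set of unit vectors of a cone of $C$, and $E_\sigma$ is its linear hull. After subdividing $C$, we may assume that any two points of a face have positive scalar product. We normalize the generators to have length one and call them vertices. In this case a ``segment'' is a shorter great circular arc, and a ``convex polytope'' is the set of unit vectors of a polyhedral cone. Distances are still the Euclidean distances in $E_\sigma$.

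\vspace*{2mm}
In both cases $\dim\sigma$ is the number of vertices of $\sigma$ minus one. A point $z\in E_\sigma$ has affine, respectively linear, coordinates $\lambda_v(z)$ with respect to the vertices $v$ of $\sigma$. They are nonnegative on $\sigma$, and $\sigma\cap E_\rho=\rho$ for every face $\rho\subset\sigma$.

\step{1}
We first fix the sizes of the protective neighbourhoods. Put $\dim\varnothing=-1$ and $\dist(z,\varnothing)=1$. There is a constant $A\ge1$ such that, for all nonempty faces $\rho,\rho'\subset\sigma$ and all $z\in\sigma$,
\begin{equation}\label{eq:A}
\dist(z,\rho\cap\rho')\le A\max\{\dist(z,\rho),\dist(z,\rho')\}.
\end{equation}
Indeed, let $m_\rho(z)=\sum_{v\notin\rho}\lambda_v(z)$. This function is Lipschitz and vanishes on $\rho$, so it is at most a constant times $\dist(z,\rho)$. Conversely, move the weights of the vertices outside $\rho$ to one vertex of $\rho$, and normalize in Case C. This shows that $\dist(z,\rho)$ is at most a constant times $m_\rho(z)$. Now \eqref{eq:A} follows from $m_{\rho\cap\rho'}\le m_\rho+m_{\rho'}$ if the faces meet, and from $m_\rho+m_{\rho'}\ge1$ if they are disjoint.

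For a possibly empty face $\rho$, let
$$
\eta_\rho=(2A)^{-\dim\rho-1}.
$$
We say that $z$ \emph{avoids} $\rho$ if $\dist(z,\rho)\ge\eta_\rho$. Every point avoids the empty face. Since $A\eta_\rho<\eta_{\rho''}$ whenever $\dim\rho''<\dim\rho$, inequality \eqref{eq:A} has two consequences for $z\in\sigma$ and nonempty faces $\rho,\rho'\subset\sigma$.
\begin{itemize}
\item[(a)] If $z\in\rho'$, $\rho\not\subset\rho'$, and $z$ avoids $\rho\cap\rho'$, then $\dist(z,\rho)>\eta_\rho$.
\item[(b)] If $\dist(z,\rho)\le\eta_\rho$, $\dist(z,\rho')\le\eta_{\rho'}$, and $z$ avoids $\rho\cap\rho'$, then one of $\rho,\rho'$ contains the other.
\end{itemize}

\step{2}
For faces $\tau\subset\sigma$, define the compact set
$$
Z(\tau,\sigma)=\{z\in\sigma\colon z\text{ avoids every proper face of }\tau\}.
$$

\begin{lemma}\label{lem:nearest}
Let $x\in\relint\tau$, where $\dim\tau\ge1$. Every point of $Z(\tau,\sigma)$ nearest to $x$ lies in $\tau$.
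\end{lemma}

\begin{proof}
Let $z\in Z(\tau,\sigma)\setminus\tau$. We find a point of $Z(\tau,\sigma)$ closer to $x$. Call a nonempty proper face $\rho$ of $\tau$ \emph{active} if $\dist(z,\rho)=\eta_\rho$. If no face is active, move $z$ slightly along the segment towards $x$.

Otherwise the active faces form a chain, by (b). Let $\rho$ be its largest member. We shall rotate $z$ about $E_\rho$. Let $\pi$ be the orthogonal projection of $E_\sigma$ onto $E_\rho$, and put
$$
y=z-\pi z,\qquad y'=x-\pi x.
$$
Neither $z$ nor $x$ lies in $\rho$, so both vectors are nonzero. For $v\notin\rho$ the function $\lambda_v$ vanishes on $E_\rho$. Its linear part $\bar\lambda_v$ therefore satisfies
\begin{equation}\label{eq:signs}
\bar\lambda_v(y)=\lambda_v(z)\ge0,\qquad \bar\lambda_v(y')=\lambda_v(x)\ge0.
\end{equation}
The second number is positive for some $v\notin\rho$, so $y$ is not a negative multiple of $y'$. Nor is it a positive multiple, since then $z\in E_\tau\cap\sigma=\tau$. Thus $y$ and $y'$ are linearly independent. For $t\ge0$, let
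$$
y_t=|y|\,\frac{y+ty'}{|y+ty'|},\qquad z_t=\pi z+y_t.
$$

We check that $z_t\in Z(\tau,\sigma)$ for small $t$. By \eqref{eq:signs}, $\lambda_v(z_t)\ge0$ for $v\notin\rho$. For $v\in\rho$ we have $\lambda_v(z)>0$. Otherwise $z$ would lie in the facet $\rho'$ of $\sigma$ opposite to $v$; as $z$ avoids the proper face $\rho\cap\rho'$ of $\tau$, assertion (a) would show that $\rho$ is not active. In Case C we also have $|z_t|=|z|=1$. Hence $z_t\in\sigma$ for small $t$.

The distance from $z_t$ to any fixed point of $E_\rho$ does not depend on $t$. So $z_t$ avoids all faces of $\rho$. The remaining proper faces of $\tau$ are not active, and $z_t$ avoids them by continuity.

Finally,
$$
|x-z_t|^2=|\pi x-\pi z|^2+|y'|^2+|y|^2-2\langle y',y_t\rangle.
$$
The angle between $y'$ and $y_t$ decreases strictly with $t$. Hence $|x-z_t|<|x-z|$ for $t>0$.
\end{proof}

\step{3}
Now we choose the sites.

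\begin{lemma}\label{lem:sites}
There is a finite set $S\subset X$, containing all vertices, such that for all faces $\tau\subset\sigma$,
\begin{equation}\label{eq:conform}
|x-s|>\dist(x,S\cap\tau)\qquad\text{for }x\in\tau,\ s\in(S\cap\sigma)\setminus\tau.
\end{equation}
\end{lemma}

\begin{proof}
By induction on $\dim\tau$, we choose finite sets $S_\tau\subset Z(\tau,\tau)\subset\relint\tau$ with the following property. If $\sigma\supset\tau$, $x\in\tau$, and $z\in\sigma$ avoids every face of $\tau$, including $\tau$ itself, then
\begin{equation}\label{eq:protect}
|x-z|>\dist\Big(x,\bigcup_{\rho\subset\tau}S_\rho\Big).
\end{equation}
If $\tau$ is a vertex, let $S_\tau$ consist of this vertex.

Let $\dim\tau\ge1$, and consider the compact set
$$
T=Z(\tau,\tau)\cup\bigcup_{\rho\subsetneq\tau}S_\rho.
$$
For $x$ and $z$ as above we have $|x-z|>\dist(x,T)$. If $x$ lies in a proper face of $\tau$, this is the induction hypothesis. If $x\in\relint\tau$, it follows from Lemma~\ref{lem:nearest}, because $z\in Z(\tau,\sigma)\setminus\tau$ and $Z(\tau,\sigma)\cap\tau=Z(\tau,\tau)$.

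For each of the finitely many $\sigma\supset\tau$, the admissible pairs $(x,z)$ form a compact set. Hence $|x-z|\ge\dist(x,T)+2\delta$ for some $\delta>0$ and all admissible $\sigma,x,z$. Any finite $\delta$-dense subset $S_\tau$ of $Z(\tau,\tau)$ now satisfies \eqref{eq:protect}.

Put $S=\bigcup_\tau S_\tau$, so that $S\cap\tau=\bigcup_{\rho\subset\tau}S_\rho$. It remains to show that a point $s\in(S\cap\sigma)\setminus\tau$ avoids every nonempty face $\rho$ of $\tau$. Let $s\in S_{\tau'}$; then $\tau'\subset\sigma$. Since $s\notin\rho$, the intersection $\rho\cap\tau'$ is a proper face of $\tau'$, and $s$ avoids it. If $\rho\subset\tau'$, this is the assertion. If not, apply (a) with $\rho'=\tau'$.
\end{proof}

\step{4}
For $x$ in a face $\sigma$, let $N(x)$ be the set of points of $S\cap\sigma$ nearest to $x$, and let $r(x)$ be their distance from $x$. By \eqref{eq:conform}, neither depends on $\sigma$, and
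\begin{equation}\label{eq:carrier}
N(x)\text{ is contained in the carrier of }x.
\end{equation}
Define the cells and their walls by
$$
V(s)=\{x\colon s\in N(x)\},\qquad W=\{x\colon \#N(x)\ge2\},\qquad W_s=W\cap V(s).
$$
The cells cover $X$, and different cells meet only in $W$. By \eqref{eq:carrier}, the cell $V(s)$ misses every face not containing $s$. If $s\in\tau$, then $V(s)\cap\tau$ is the convex polytope cut out of $\tau$ by the inequalities
\begin{equation}\label{eq:bisector}
|x-s|\le|x-s'|,\qquad s'\in(S\cap\tau)\setminus\{s\}.
\end{equation}
These are equivalent to affine inequalities in Case E and to linear ones in Case C. They are strict at $x=s$.

\begin{lemma}\label{lem:rays}
The set $V(s)\setminus\{s\}$ is the disjoint union of the segments $(s,w]$ with $w\in W_s$. Such a segment meets $W$ only in $w$, and all its points have the same carrier.
\end{lemma}

\begin{proof}
Let $w\in W_s$ have carrier $\tau$. Then $s\in\tau$, so $(s,w]\subset\relint\tau$. The inequalities \eqref{eq:bisector} hold at $w$ and hold strictly at $s$, hence strictly on $[s,w)$. Thus the segment lies in $V(s)$ and meets $W$ only in $w$. If two such segments meet, they lie in the same face and start in the same direction. Neither endpoint can then precede the other, so the segments coincide.

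Conversely, let $x\in V(s)\setminus\{s\}$ have carrier $\tau$. Prolong the segment from $s$ through $x$ to its last point $w$ in $V(s)\cap\tau$. Some defining inequality of this polytope is strict at $s$ and is an equality at $w$. It cannot be an inequality $\lambda_v\ge0$, for then $w\in V(s)$ would lie in a face not containing $s$. So it is one of \eqref{eq:bisector}, and $w\in W_s$.
\end{proof}

\step{5}
Next we turn the walls into a conical complex $Y$. Triangulate $W$ so that each of the convex polytopes
$$
\tau\cap V(s)\cap V(s'),\qquad s\ne s',
$$
is a subcomplex. Then all $W_s$ and all $W\cap\tau$ are subcomplexes. A simplex of $W\cap\tau$ lies in a bisecting hyperplane of $E_\tau$, so it has at most $\dim\tau$ vertices.

Let $\kappa$ be a simplex of $W_s$. For each vertex $w$ of $\kappa$, put
$$
w^s=\begin{cases}w-s&\text{in Case E},\\ w-\langle w,s\rangle s&\text{in Case C}.\end{cases}
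$$
These vectors are linearly independent, because $\kappa$ lies in the bisector of $s$ and another site, and this hyperplane does not contain $s$. In Case C we have $\langle w,s\rangle=c(w)$, where $c(w)=1-r(w)^2/2$. For vertices $u,w$ of $\kappa$ it follows that
\begin{equation}\label{eq:gram}
\langle u^s,w^s\rangle=
\begin{cases}
\frac12\big(r(u)^2+r(w)^2-|u-w|^2\big)&\text{in Case E},\\[1mm]
\langle u,w\rangle-c(u)c(w)&\text{in Case C}.
\end{cases}
\end{equation}
The right-hand side involves neither $s$ nor $\kappa$. Therefore \eqref{eq:gram} defines compatible scalar products on the simplices of $W$. Let $Y$ be the resulting conical complex, and let $[w]$ be its generator belonging to the vertex $w$.

By Lemma~\ref{lem:rays}, the cell $V(s)$ is the union of $\{s\}$ and the simplices with apex $s$ over the simplices $\kappa$ of $W_s$. In Case E, define $p\colon X\to Y$ on these simplices by
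$$
p\Big(s+\sum_w\mu_w(w-s)\Big)=\sum_w\mu_w[w],\qquad \mu_w\ge0,\ \sum_w\mu_w\le1.
$$
In Case C, define $p\colon C\to Y$ and $h\colon C\to\R$ on the corresponding cones by
$$
p(x)=\sum_w\mu_w[w],\quad h(x)=\langle x,s\rangle\qquad\text{for }x=as+\sum_w\mu_ww,\quad a,\mu_w\ge0.
$$
The sums run over the vertices of $\kappa$, and $p(s)=0$.

Within one cell these definitions are unambiguous by Lemma~\ref{lem:rays}. On the overlap of two cells we have $\sum_w\mu_w=1$ in Case E, and $a=0$ in Case C. There $p$ does not depend on $s$, and neither does $h(x)=\sum_w\mu_wc(w)$. Hence the maps are well defined and continuous.

In Case E, the map $p$ is isometric on each of the simplices just used, by \eqref{eq:gram}. In Case C, the orthogonal decomposition
$$
x=h(x)s+\sum_w\mu_ww^s
$$
shows that $(h,p)$ is linear and isometric on each of the cones. Moreover, $h>0$ on $C\setminus\{0\}$, by the subdivision made in Step 0.

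Let $L$ be a union of faces of $X$, and let $L'$ be the subcomplex of $Y$ generated by $L\cap W$. The count of vertices above gives
\begin{equation}\label{eq:dim}
\dim L'\le\max\{\dim L,0\}.
\end{equation}
Suppose that $x\in(s,w]$ with $w\in W_s$. Then $p(x)\in L'$ if and only if $w\in L$. By Lemma~\ref{lem:rays}, this holds if and only if $x\in L$. Consequently,
\begin{equation}\label{eq:preimage}
X\cap p^{-1}(L')=L\cup S.
\end{equation}

\step{6}
We prove Claim~\ref{claim:1}, working in Case E. By \eqref{eq:dim}, we have $\dim Y\le d$ and $\dim K_j'\le j$. Statement $(\mathrm C_d)$ gives a conical folding $\psi\colon Y\to\R^d$ with nonnegative coordinates and $\psi_{j+1}^{-1}(0)=K_j'$. Then $f=\psi\circ p$ is a folding, and \eqref{eq:preimage} yields
$$
f_{j+1}\ge0,\qquad f_{j+1}^{-1}(0)=K_j\cup S,\qquad j=0,\dots,d-1.
$$

Fix $j$ and a site $s\notin K_j$. By \eqref{eq:carrier}, the cell $V(s)$ is disjoint from $K_j$. Thus $f_{j+1}$ is positive on the compact set $W_s$. Choose $\varepsilon>0$ with $f_{j+1}>\varepsilon$ on $W_s$. On $V(s)$, replace
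$$
f_{j+1}\quad\text{by}\quad\varepsilon+|f_{j+1}-\varepsilon|,
$$
and change nothing else. The values on $W_s$ stay the same, so the new map is continuous. On $V(s)$ we have composed $f$ with the fold along a hyperplane, so the new map is a folding. Its coordinate $f_{j+1}$ is positive on $V(s)$.

This operation deletes $s$ from the zero set of $f_{j+1}$ and affects no other zero. After it has been carried out for each of the finitely many pairs $(j,s)$ with $s\notin K_j$, the folding satisfies \eqref{eq:main}.

\step{7}
We prove Claim~\ref{claim:2}, working in Case C. The faces of $X$ have dimension at most $d-1$. For $1\le j\le d-1$, the faces of $L_j=K_j\cap X$ have dimension at most $j-1$. By \eqref{eq:dim},
$$
\dim Y\le d-1,\qquad \{0\}=L_1'\subset\dots\subset L_{d-1}',\qquad\dim L_j'\le j-1.
$$
Statement $(\mathrm C_{d-1})$ gives a conical folding $\psi\colon Y\to\R^{d-1}$ with nonnegative coordinates and $\psi_j^{-1}(0)=L_j'$. Then
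$$
f=(h,\psi\circ p)\colon C\to\R^d
$$
is a conical folding, and $f_1>0$ away from the apex. For $1\le j\le d-1$, equation \eqref{eq:preimage} shows that $f_{j+1}\ge0$ vanishes exactly on $K_j$ and on the rays through the sites.

To remove the unwanted rays, we fold along a hyperplane through the origin. Fix $j\ge1$ and a site $s\notin K_j$. Let $B$ be the union of the rays through the points of $V(s)$. On $B\setminus\{0\}$, write
$$
(f_1,f_{j+1})=R\,(\cos\theta,\sin\theta),\qquad R>0,\quad 0\le\theta<\pi/2.
$$
As in Step 6, the cell $V(s)$ misses $K_j$. Hence there is some $\alpha\in(0,\pi/4)$ with $\theta>\alpha$ on $W_s$. On $B\setminus\{0\}$, replace
$$
\theta\quad\text{by}\quad\alpha+|\theta-\alpha|,
$$
keeping $R$ and the other coordinates. This composes $f|_B$ with the fold along the linear hyperplane $y_{j+1}=y_1\tan\alpha$, and it changes nothing on the rays through $W_s$. So the result is again a conical folding. The new angle lies in $[\alpha,\pi/2)$, and therefore both $f_1$ and $f_{j+1}$ are positive on $B\setminus\{0\}$.

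Thus the open ray through $s$ has been deleted from the zero set of $f_{j+1}$, while all other zeros and the positivity of $f_1$ are preserved. Treating the pairs $(j,s)$ with $j\ge1$ and $s\notin K_j$ one after another, we obtain \eqref{eq:main}. This proves Claim~\ref{claim:2}, and with it Theorem~\ref{theo:main}. \qed

\end{document}
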